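\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Obj}{Obj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fr}{fr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}

\begin{document}
\title[Optimal coherence for monoidal $G$-categories]
{Optimal coherence for monoidal $G$-categories and braided $G$-crossed categories}
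\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when an action of a group $G$ on a monoidal category has a strict model with finitely many objects, and we compute the least size of a strict model in all other cases. For finite $G$ and finitely many isomorphism classes, the only obstruction to a finite model is a copy of Thompson's group generated by the associator of an idempotent object. The same results hold for braided $G$-crossed categories.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group. A \emph{monoidal $G$-category} is a monoidal category $\C$ on which $G$ acts by monoidal auto-equivalences, up to coherent isomorphisms. It is \emph{strict} if the tensor product is strictly associative and unital and $G$ acts through a homomorphism to the group of strict monoidal automorphisms. Galindo \cite[Theorem 1.1]{Gal} proved that every monoidal $G$-category $\C$ is equivalent to a strict one. We call any such strict category a \emph{strict model} of $\C$.

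As in Mac Lane's theorem, strictness is paid for with new objects. Let $\pi_0(\C)$ be the monoid of isomorphism classes of objects. An object of Galindo's model is an object $X$ together with an isomorphism out of $g_*(X)$ for every $g\neq e$, so that model is usually uncountable even when $G$ and $\pi_0(\C)$ are finite. Power's general coherence theorem \cite{Pow} gives a model with $\max\{\aleph_0,|G|,|\pi_0(\C)|\}$ objects. On the other hand, a model with one object in each isomorphism class need not exist \cite[VII.1]{CWM}. It is therefore natural to ask for
\[\st(\C):=\text{the least cardinality of the set of objects of a strict model of }\C .\]
A model with finitely many objects will be called \emph{finite}; its Hom-sets may be infinite.

Two notions enter the answer. For an object $X$, let $\ind(X)$ be the least index of a subgroup $K\le G$ such that $X$ admits a $K$-equivariant structure. Call $E$ a \emph{Thompson object} if $E\ot E\cong E$ but no isomorphism $E\ot E\to E$ is associative. This happens exactly when the associator of $E$ generates a copy of Thompson's group $F$ in $\Aut(E)$ (Lemma \ref{thompson}). We write $\C^N$ for the category of $N$-equivariant objects.

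\begin{theorem}[Optimal coherence for monoidal $G$-categories]\label{main}
Let $G$ be a group and $\C$ a monoidal $G$-category.
\begin{enumerate}
\item $\C$ has a finite strict model if and only if
\begin{enumerate}
\item[(a)] $\C$ has no Thompson objects, and
\item[(b)] for some normal subgroup $N\le G$ of finite index, a finite $G$-stable submonoid of $\pi_0(\C^N)$ maps onto $\pi_0(\C)$.
\end{enumerate}
\item If $G$ is finite, then $\C$ has a finite strict model if and only if $\pi_0(\C)$ is finite and $\C$ has no Thompson objects. In that case $\st(\C)\le 2^{3^{(n+1)^2}}$, where $n=|G|\,|\pi_0(\C)|$.
\item If $\C$ has no finite strict model, then
\[\st(\C)=\max\{\aleph_0,\ |\pi_0(\C)|,\ \sup\nolimits_X\ind(X)\}.\]
\end{enumerate}
\end{theorem}

We also determine the worst case for each group and each monoid of isomorphism classes. Let $\fr(G)$ be the least index of a free subgroup of $G$, the trivial group being free. A \emph{$G$-monoid} is a monoid with an action of $G$ by automorphisms.

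\begin{theorem}\label{sharp}
Let $M$ be a $G$-monoid with more than one element. Every monoidal $G$-category $\C$ with $\pi_0(\C)\cong M$ satisfies
\[\st(\C)\le\max\{\aleph_0,\ |M|,\ \fr(G)\}.\]
If $G$ is finite and $M$ is a finite group, then $\st(\C)$ is always finite. For every other pair $(G,M)$ the bound is attained.
\end{theorem}

The main step is the construction of finite models, which as far as we know is new even for trivial $G$. We do not compute $\st(\C)$ exactly when it is finite, and we do not claim that the numerical bound in Theorem \ref{main}(2) is sharp.

Galindo's theorem has been extended to actions on $2$-categories \cite{BGM} and has a symmetric monoidal counterpart \cite{GMMO}; see also \cite{Shi}. These works concern the existence of a strict model and not its least size. Finite models were known in two situations. If $G$ is finite and $\C$ has finitely many morphisms, the constructions of \cite{JS,Gal} are already finite. For finite categorical groups, finite crossed module models follow from a theorem of Ellis \cite{Ell}. The obstruction (a) goes back to Isbell's argument in \cite[VII.1]{CWM}, and the relation between idempotent objects and $F$ is studied in \cite{FL,Hin}. Our point is that for finite $G$ there is no other obstruction. The proof is an induction on a finite semigroup and on a set of generators, in which one generator serves as a marker. This scheme comes from finite semigroup theory, and we model it on its use for rewriting systems in \cite{DKW,DKRW}. Here the rewriting has to be carried out by coherent isomorphisms.

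Strict models of braided $G$-crossed categories \cite[Theorem 5.6]{Gal} are used, for instance, in the comparison with $3$-categories in \cite{JPR}. We show that a $G$-braiding costs no additional objects, so Theorem \ref{main} holds for these categories as well. We also show that a fusion category with an action of a finite group has a strict model in which every isomorphism class is finite.

Section 2 fixes the notation. Section 3 describes the obstructions and gives examples. Section 4 contains the constructions and the proofs of Theorems \ref{main} and \ref{sharp}. Section 5 treats braided $G$-crossed categories and fusion categories.

\section{Preliminaries and notation}

Categories are essentially small and monoidal functors are strong. The class of $X$ in $\pi_0(\C)$ is $[X]$. The free monoid on a set $\Delta$ is $\Delta^*$, and $*$ also denotes the free product of monoids.

\subsection{Monoidal $G$-categories}
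We follow \cite[Section 3]{Gal}. An action of $G$ on $\C$ consists of monoidal functors $g_*$, with constraints $\psi^g(X,Y):g_*(X\ot Y)\to g_*X\ot g_*Y$, and monoidal natural isomorphisms $\phi(g,h):(gh)_*\to g_*h_*$. They are normalized at $e$ and $\one$, and satisfy
\begin{equation}\label{action}
\phi(g,h)_{k_*X}\,\phi(gh,k)_X=g_*(\phi(h,k)_X)\,\phi(g,hk)_X .
\end{equation}
A monoidal $G$-functor is a monoidal functor $\Phi$ with compatible monoidal isomorphisms $\gamma(g):g_*\Phi\to\Phi g_*$. If $\Phi$ is an equivalence of categories, a quasi-inverse is again a monoidal $G$-functor.

All the notions in Theorem \ref{main} are invariant under such equivalences. By \cite[Theorem 1.1]{Gal} we may therefore assume in proofs that $\C$ is strict. We then write $gX$ and $gf$ for the action.

\subsection{Equivariant objects}
Let $K\le G$. A \emph{$K$-equivariant object} is a pair $(X,u)$, where the $u_k:k_*X\to X$, $k\in K$, are isomorphisms with
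\[u_{kk'}=u_k\,k_*(u_{k'})\,\phi(k,k')_X .\]
Morphisms are required to commute with the $u_k$. These objects form a monoidal category $\C^K$, in which $(X,u)\ot(Y,v)$ has structure maps $(u_k\ot v_k)\psi^k(X,Y)$; see \cite{EGNO}. If $N$ is normal, then $G$ acts on $\C^N$.

If $\C$ is strict, so is the monoidal $G$-category $\C^N$, with
\[g(X,u)=\big(gX,(g\,u_{g^{-1}kg})_{k\in N}\big).\]
Each $u_k$ is then a morphism $k(X,u)\to(X,u)$ in $\C^N$, because the two composites to be compared at $k'\in N$ both equal $u_{k'k}$. In particular $N$ acts trivially on $\pi_0(\C^N)$.

\subsection{Tautological cocycles}\label{taut}
For a group $\Gamma$, let $B_\bullet$ be the normalized bar resolution of $\Z$, and let $\Omega^d(\Gamma)$ be the image of $B_d\to B_{d-1}$. The map $\omega_d:B_d\to\Omega^d(\Gamma)$ is a $d$-cocycle, and every $d$-cocycle factors through it. Since $B_\bullet$ is also a free resolution over any subgroup $K$, every class in $H^d(K,A)$ is the image of $[\omega_d]|_K$ under a $K$-module map $\Omega^d(\Gamma)\to A$.

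\section{Obstructions to small strict models}

\subsection{Necessary conditions}

\begin{prop}\label{necessary}
We have $\st(\C)\ge|\pi_0(\C)|$, and $\st(\C)\ge\ind(X)$ for every object $X$. If $\C$ has a finite strict model, then conditions {\rm(a)} and {\rm(b)} of Theorem \ref{main} hold.
\end{prop}
\begin{proof}
We may replace $\C$ by a strict model with $\st(\C)$ objects. The first inequality is clear. An object $X$ is equivariant under its stabilizer, with identity structure maps, so its orbit has at least $\ind(X)$ elements.

Suppose that $\Obj(\C)$ is finite. If $E\ot E\cong E$, some positive power $E'$ of $E$ satisfies $E'\ot E'=E'$. Then $E'\cong E$, and the identity $E'\ot E'\to E'$ is associative. This proves (a). For (b), let $N$ be the kernel of the action on $\Obj(\C)$, and take the classes of the objects $(X,\id)$ of $\C^N$.
\end{proof}

\subsection{Thompson objects}
Let $\C$ be a strict monoidal category and $\mu:E\ot E\to E$ an isomorphism. Then $\mu$ is associative if and only if $\mu\ot\id_E=\id_E\ot\mu$. Define endomorphisms $l,r$ of $\Aut(E)$ and an element $\alpha\in\Aut(E)$ by
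\begin{gather*}
l(a)=\mu(\id\ot a)\mu^{-1},\qquad r(a)=\mu(a\ot\id)\mu^{-1},\\
\alpha=\mu(\id\ot\mu)(\mu\ot\id)^{-1}\mu^{-1}.
\end{gather*}
The images of $l$ and $r$ commute with each other. Conjugating $a\ot b\ot c$ by the two products $E^{\ot3}\to E$ gives
\begin{equation}\label{conj}
\alpha\,l(a)\,\alpha^{-1}=l^2(a),\quad \alpha\,rl(a)\,\alpha^{-1}=lr(a),\quad\alpha\,r^2(a)\,\alpha^{-1}=r(a).
\end{equation}
Comparing the five products $E^{\ot4}\to E$ gives the pentagon identity
\begin{equation}\label{pent}
\alpha^2=l(\alpha)\,\alpha\,r(\alpha).
\end{equation}
Thompson's group $F$ has the presentation
\[F=\langle x_0,x_1,\dots\mid x_ix_jx_i^{-1}=x_{j+1}\text{ for }i<j\rangle .\]
It is generated by $x_0$ and $x_1$, it is not abelian, and all its proper quotients are abelian \cite[Sections 3 and 4]{CFP}. By \eqref{conj}, $x_j\mapsto l^j(\alpha)$ defines a homomorphism $F\to\Aut(E)$, as in \cite{FL}. The next lemma is a monoidal analogue of the splitting criterion for homotopy idempotents \cite{FH}.

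\begin{lem}\label{thompson}
For any choice of $\mu$, the following are equivalent:
\begin{enumerate}
\item $E$ is not a Thompson object;
\item $\alpha$ commutes with $l(\alpha)$;
\item the homomorphism $F\to\Aut(E)$ is not injective.
\end{enumerate}
\end{lem}
\begin{proof}
The facts just recalled show that (2) and (3) are equivalent. Replacing $\mu$ by $b\mu$, with $b\in\Aut(E)$, replaces $l$ and $\alpha$ by
\begin{equation}\label{change}
l'=b\,l(-)\,b^{-1},\qquad\alpha'=b\,l(b)\,\alpha\,r(b)^{-1}b^{-1}.
\end{equation}

Assume (2), and put $\lambda=l(\alpha)$ and $\rho=r(\alpha)$. By \eqref{pent}, $\alpha=\lambda\rho$, so $\rho$ also commutes with $\alpha$. By \eqref{conj}, $l(\lambda)=\lambda$ and $r(\rho)=\rho$. Applying $l$ and $r$ to $\alpha=\lambda\rho$ now gives $l(\rho)=1=r(\lambda)$. For $b=\lambda^{-1}\rho$ we get $l(b)=\lambda^{-1}$ and $r(b)=\rho$. Hence $\alpha'=1$, and $b\mu$ is associative.

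Conversely, suppose that $\mu$ is associative. We check (2) for an arbitrary isomorphism $b\mu$. By \eqref{conj}, $l^2=l$ and $lr=rl$. The element $z=lr(b)$ lies in the images of both $l$ and $r$, so it commutes with both images. By \eqref{change},
\[b^{-1}\alpha'b=l(b)r(b)^{-1},\qquad b^{-1}l'(\alpha')b=l(\alpha')=l(b)z^{-1},\]
and these two elements commute.
\end{proof}

\begin{remark}\label{faithful}
By (2), a faithful monoidal functor sends Thompson objects to Thompson objects. So if $\C$ has none, neither does $\C^N$.

Since $F$ is not residually finite, it is not linear, by Malcev's theorem. Hence there are no Thompson objects if all automorphism groups are finite, abelian, or linear over a field. This covers categorical groups and linear categories with finite-dimensional Hom-spaces.
\end{remark}

\subsection{Examples}
Fix a $G$-monoid $M\ne\{1\}$. In each of the following examples $\pi_0(\C)=M$.

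\begin{ex}\label{exfree}
We construct $\C$ with $\ind(m)\ge\fr(G)$ for all $m\neq1$.

Let $A=\Omega^2(G)$ and $\omega=\omega_2$. For $m\in M$, let $R_m$ be the free abelian group on the pairs $(a,b)\in M^2$ with $ab=m$, and put $D_m=A\ot R_m$. The monoid $M$ acts on both sides by $x(a,b)y=(xa,by)$, and $G$ acts diagonally, sending $D_m$ to $D_{gm}$. The elements $\delta(m)=(1,m)-(m,1)\in R_m$ satisfy
\[\delta(mm')=\delta(m)m'+m\delta(m'),\qquad g\delta(m)=\delta(gm).\]

Let $\C$ have objects $M$, with $\End(m)=D_m$ and no other morphisms. The tensor product of $d\in D_m$ and $d'\in D_{m'}$ is $dm'+md'$. Each $g$ acts as a strict monoidal functor, and we put
\[\phi(g,h)_m=\omega(g,h)\ot\delta(ghm).\]
This natural transformation is monoidal by the first identity for $\delta$. Equation \eqref{action} follows from the second identity and the cocycle condition for $\omega$.

If $m\neq1$ is $K$-equivariant, then $K$ fixes $m$, and there are $u_k\in D_m$ with $u_{kk'}=u_k+ku_{k'}+\omega(k,k')\ot\delta(m)$. Taking the coefficient of the $K$-fixed basis element $(1,m)$ shows that $\omega|_K$ is a coboundary. By Section \ref{taut}, $H^2(K,-)=0$. A group with this property is free, by the Stallings--Swan theorem \cite{Sta,Swa}.
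\end{ex}

\begin{ex}\label{exisbell}
Suppose that $M$ is finite and is not a group. We construct $\C$ with a Thompson object.

The non-units of $M$ form a $G$-stable ideal, which contains an idempotent $m_0$. Let the objects of $\C$ be the pairs $(m,Z)$, where the set $Z$ has one element if $m$ is a unit and is countably infinite otherwise. Morphisms are bijections between objects with the same first coordinate. The tensor product is $(mm',Z\times Z')$, and $G$ acts on the first coordinate.

Then $(m_0,Z)$ is a Thompson object, by Isbell's argument. Indeed, if a bijection $Z\times Z\to Z$ satisfies $(ab)c=a(bc)$, injectivity gives $ab=a$ for all $a,b$, which contradicts injectivity.
\end{ex}

\begin{ex}\label{exinf}
Suppose that $M$ is a finite group and $G$ is infinite. We construct $\C$ for which (b) fails.

Let $L=\Omega^2(M)$. It lies in the free $\Z M$-module $B_1$ on symbols $[y]$, where $[1]=0$, and the tautological cocycle is $\tau(x,y)=x[y]-[xy]+[x]$. The group $G$ acts on $L$, with $g\tau(x,y)=\tau(gx,gy)$. Let $I$ be the augmentation ideal of $\Z G$, and put $A=I\ot L$. Here $M$ acts on the second factor and $G$ acts diagonally.

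Let $\C$ have objects $M$, with $\End(x)=A$ and no other morphisms. The tensor product of $a\in\End(x)$ and $b\in\End(y)$ is $a+xb$. Let $g_*$ be given by the actions on $M$ and $A$, with
\[\psi^g(x,y)=(g-1)\ot\tau(gx,gy),\qquad\phi(g,h)=\id .\]
The axioms follow from the cocycle condition for $\tau$ and the identity $gh-1=(g-1)+g(h-1)$.

Suppose that (b) holds for $N$. Then $N$ is infinite and acts trivially on $M$, hence on $L$. Let $x\in M$ have prime order $p$, and let $(x,u)$ belong to the finite submonoid given by (b). Put $\nu=1+x+\dots+x^{p-1}$. Since $\sum_{i=0}^{p-1}\tau(x^i,x)=\nu[x]$, we have $(x,u)^{\ot p}=(1,w)$ with
\[w_k=\nu u_k+(k-1)\ot\nu[x].\]
The powers $(1,jw)$ of this object fall into finitely many isomorphism classes. So there are $q\ge1$ and $b\in A$ with $qw_k=(k-1)b$ for all $k\in N$.

Choose a function $\chi:M\to\Z/p$ with $\chi(xy)=\chi(y)+1$ for all $y$. Let $\epsilon_0:B_1\to\Z$ send $z[y]$ to the representative of $\chi(zy)-\chi(z)$ in $\{0,\dots,p-1\}$. This map is $x$-invariant. Modulo $p$ it factors through the boundary map $B_1\to B_0$, so $\epsilon_0(L)\subset p\Z$. Thus $\epsilon=\epsilon_0/p:L\to\Z$ is $x$-invariant, and $\epsilon(\nu[x])=1$. Applying $\id_I\ot\epsilon$ gives elements $v_k,\beta\in I$ with
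\[q\,(pv_k+k-1)=(k-1)\beta\qquad(k\in N).\]
Since $N$ is infinite, it fixes no nonzero element of $(\Z/q)G$ or of $(\Z/p)G$. Hence $\beta=q\beta'$ with $\beta'\in I$. Then $(k-1)(1-\beta')\equiv0\pmod p$ for all $k\in N$, so $1-\beta'\equiv0\pmod p$. This is impossible, because $1-\beta'$ has augmentation $1$.
\end{ex}

\section{Optimal coherence for monoidal $G$-categories}

\subsection{Reductions}
Let $\C$ be a strict monoidal $G$-category, $W$ a $G$-monoid, and $w\mapsto X_w$ a homomorphism of $G$-monoids $W\to\Obj(\C)$.

\begin{defin}
A \emph{reduction} of $W$ in $\C$ is a monoid congruence $\sim$ on $W$, together with isomorphisms $\theta_{w,w'}:X_w\to X_{w'}$ for $w\sim w'$, such that
\begin{gather*}
\theta_{w',w''}\,\theta_{w,w'}=\theta_{w,w''},\\
\theta_{vw,vw'}=\id_{X_v}\ot\theta_{w,w'},\qquad\theta_{wv,w'v}=\theta_{w,w'}\ot\id_{X_v}
\end{gather*}
for all $v\in W$. It is \emph{invariant} if $\sim$ is $G$-stable and $\theta_{gw,gw'}=g\theta_{w,w'}$. Its \emph{size} is the cardinality of $W/{\sim}$.
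\end{defin}

It suffices to check the conditions involving $v$ on generators of $W$. Reductions without the invariance condition make sense in any strict monoidal category.

\begin{lem}\label{quotient}
An invariant reduction determines a strict monoidal $G$-category $\D$ with $\Obj(\D)=W/{\sim}$. It is equivalent to the full subcategory of $\C$ on the objects $X_w$. In particular, if $W\to\pi_0(\C)$ is onto, then $\D$ is a strict model of $\C$.
\end{lem}
\begin{proof}
Let $\C_W$ be the strict monoidal $G$-category with objects $W$ and $\Hom(w,v)=\Hom_\C(X_w,X_v)$. It has a strict and fully faithful functor to $\C$.

Form $\D$ from $\C_W$ by identifying equivalent objects, and by identifying $f:w\to v$ with $\theta_{v,v'}f\theta_{w,w'}^{-1}:w'\to v'$. By the first axiom, a morphism of $\D$ has exactly one representative for each choice of representatives of its source and target, and composition is well defined. The tensor product descends because $\theta_{wv,w'v'}=\theta_{w,w'}\ot\theta_{v,v'}$. The action descends by invariance. The projection $\C_W\to\D$ is strict, fully faithful and surjective on objects.
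\end{proof}

For a family of objects $(X_a)_{a\in\Delta}$, we map $\Delta^*$ to $\Obj(\C)$ by $a\mapsto X_a$. We map the $G$-monoid $(G\times\Delta)^*$ to $\Obj(\C)$ by $(g,a)\mapsto gX_a$.

\begin{lem}\label{orbits}
Let $(X_a,u^a)$ be a $K_a$-equivariant object for each $a\in\Delta$. Then $(G\times\Delta)^*$ has an invariant reduction whose quotient is the free monoid on $\coprod_aG/K_a$.
\end{lem}
\begin{proof}
On letters, put $(gk,a)\sim(g,a)$ for $k\in K_a$, with $\theta_{(gk,a),(g,a)}=gu^a_k$. The first axiom is the identity $u^a_{kk'}=u^a_k\circ ku^a_{k'}$, and invariance is clear. Extend to words letter by letter.
\end{proof}

\begin{prop}\label{upper}
We have $\st(\C)\le\max\{\aleph_0,|\pi_0(\C)|,\sup_X\ind(X)\}$. Moreover, $\ind(X)\le\fr(G)\,|\pi_0(\C)|$ for every $X$.
\end{prop}
\begin{proof}
Choose representatives $X_a$ of the isomorphism classes, each equivariant under a subgroup of index $\ind(X_a)$. Lemmas \ref{orbits} and \ref{quotient} give the first inequality.

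For the second, let $K$ be the intersection of the stabilizer of $[X]$ with a free subgroup of index $\fr(G)$. Then $K$ is free, of index at most $\fr(G)|\pi_0(\C)|$. The pairs $(k,f)$, with $k\in K$ and $f:kX\to X$ invertible, form a group under $(k,f)(k',f')=(kk',f\circ kf')$. This group maps onto $K$, and a splitting is a $K$-equivariant structure on $X$.
\end{proof}

\subsection{Finite reductions}
In this subsection no group acts, and $\C$ is a strict monoidal category without Thompson objects. For a family $(X_a)_{a\in\Delta}$, let $S\subset\pi_0(\C)$ be the sub\emph{semigroup} generated by the classes $[X_a]$. We assume that $|S|\le n<\infty$, and we construct a finite reduction of $\Delta^*$. There are two basic cases and an inductive step.

\begin{lem}\label{cyclic}
If $\Delta$ has one element, then $\Delta^*$ has a reduction of size at most $5n^2$.
\end{lem}
\begin{proof}
Let $X$ be the given object. Put $T_d=X^{\ot d}$ and $1_d=\id_{T_d}$. For some $1\le k\le n$ the class $[T_k]$ is idempotent. So there is an isomorphism $\mu:T_{2k}\to T_k$ with $\mu\ot1_k=1_k\ot\mu$. For $d\ge4k$, the isomorphism
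\[1_i\ot\mu\ot1_{d-k-i}:T_{d+k}\to T_d\qquad(0\le i\le d-k)\]
therefore depends only on the residue of $i$ modulo $k$. Call it $m^d_i$, with $i\in\Z/k$. Then
\begin{equation}\label{shift}
m^d_i\ot1_1=m^{d+1}_i,\qquad1_1\ot m^d_i=m^{d+1}_{i+1},\qquad m^d_im^{d+k}_j=m^d_jm^{d+k}_i .
\end{equation}
For the last identity, choose representatives with $0\le i<k$ and $i+k\le j<i+2k$. Both sides then equal $1_i\ot\mu\ot1_{j-i-k}\ot\mu\ot1_{d-k-j}$.

Now use each residue once, and put
\[f_d=m^d_0\,m^{d+k}_1\cdots m^{d+(k-1)k}_{k-1}:T_{d+k^2}\to T_d .\]
By \eqref{shift} the order of the residues does not matter, and so
\[f_d\ot1_1=f_{d+1}=1_1\ot f_d .\]
Identify $\Delta^*$ with the non-negative integers. Put $d\sim d'$ if $d=d'$, or if $d,d'\ge4k$ and $d\equiv d'\pmod{k^2}$. Let $\theta_{d+jk^2,d}=f_df_{d+k^2}\cdots f_{d+(j-1)k^2}$, and use inverses in the other direction. This is a reduction of size $4k+k^2$.
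\end{proof}

In the second case $S$ is a group, whose identity need not be $[\one]$. We use Sinh's classification of categorical groups in the following form \cite{JS,BL}. A categorical group $\B$ determines a class in $H^3(\pi_0(\B),\Aut(\one_\B))$. A group homomorphism $P\to\pi_0(\B)$ is induced by a monoidal functor from the discrete monoidal category $\overline P$ if and only if this class pulls back to zero.

\begin{lem}\label{group}
If $S$ is a group, then $\Delta^*$ has a reduction of size at most $1+n^{1+n^3}$.
\end{lem}
\begin{proof}
\emph{Step 1: a categorical group.} Let $E$ represent the identity of $S$, and let $\mu:E\ot E\to E$ be an associative isomorphism. Let $\B$ be the groupoid of triples $(X,\lambda,\rho)$, where $[X]\in S$ and $\lambda:E\ot X\to X$ and $\rho:X\ot E\to X$ are isomorphisms with
\begin{gather*}
\id_E\ot\lambda=\mu\ot\id_X,\qquad\rho\ot\id_E=\id_X\ot\mu,\\
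\lambda(\id_E\ot\rho)=\rho(\lambda\ot\id_E).
\end{gather*}
Its morphisms are the isomorphisms of $\C$ that commute with $\lambda$ and $\rho$. The product $(X\ot Y,\lambda_X\ot\id,\id\ot\rho_Y)$ is strictly associative.

The displayed identities show that $(E,\mu,\mu)$ is an object of $\B$, and that $\lambda_X$ and $\rho_X$ are morphisms of $\B$. We have $\rho_X\ot\id_Y=\id_X\ot\lambda_Y$, because both sides become $\rho_X\ot\lambda_Y$ when precomposed with the isomorphism $\id_X\ot\mu\ot\id_Y$. So $\B$ is monoidal, with unit $E$ and unit constraints $\lambda$ and $\rho$.

Every $X$ with $[X]\in S$ is isomorphic to $E\ot X\ot E$, and so underlies an object of $\B$. If $X,Y\in\B$ and $f:X\to Y$ is an isomorphism in $\C$, then $\id_E\ot f\ot\id_E$ is a morphism of $\B$, so $X\cong Y$ in $\B$. Hence $\B$ is a categorical group with $\pi_0(\B)=S$.

\emph{Step 2: a finite cover of $S$.} This is a standard argument; compare \cite{Ell}. The module $L=\Omega^3(S)$ is a free abelian group of rank at most $n^3$. The class $[\omega_3]\in H^3(S,L)$ is annihilated by $|S|$. It is therefore the Bockstein of a class $v\in H^2(S,L/|S|L)$.

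Let $p:P\to S$ be the extension with class $v$, so that $|P|\le n^{1+n^3}$. Since $p^*v=0$, we have $p^*[\omega_3]=0$. By Section \ref{taut}, $p^*$ annihilates $H^3(S,A)$ for every $S$-module $A$. Hence $p$ is induced by a monoidal functor $\Phi:\overline P\to\B$.

\emph{Step 3: the reduction.} Regard each $X_a$ as an object of $\B$. Choose a lift $\tilde a\in P$ of $[X_a]$ and an isomorphism $X_a\to\Phi(\tilde a)$ in $\B$. For a nonempty word $w$, let $\tilde w\in P$ be the product of the lifts of its letters. The monoidal structure of $\Phi$ gives isomorphisms $\sigma_w:X_w\to\Phi(\tilde w)$ with
\[\Phi_2(\tilde v,\tilde w)\,\sigma_{vw}=\sigma_v\ot\sigma_w ,\]
where $\Phi_2(\tilde v,\tilde w):\Phi(\tilde v\tilde w)\to\Phi(\tilde v)\ot\Phi(\tilde w)$ is the constraint of $\Phi$. For nonempty words put $w\sim w'$ if $\tilde w=\tilde w'$, and let $\theta_{w,w'}=\sigma_{w'}^{-1}\sigma_w$. The empty word forms a class by itself. The axioms follow from the displayed formula.
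\end{proof}

The inductive step is a coherent version of the marker construction of \cite{DKW,DKRW}.

\begin{lem}\label{marker}
Let $Q\to\Obj(\C)$ be a monoid homomorphism with a finite reduction, and let $T\ni1$ be a set of representatives of its classes. Let $(X_c)_{c\in\Lambda}$ be a finite family of objects, and put $Y_{(c,t)}=X_c\ot X_t$ for $(c,t)\in\Lambda\times T$. If $(\Lambda\times T)^*$ has a reduction of size $b$ for the family $Y$, then $Q*\Lambda^*$ has a reduction of size at most $|T|+|T|^2|\Lambda|\,b$.
\end{lem}
\begin{proof}
Denote the two given reductions by $(\sim,\theta)$ and $(\approx,\eta)$. Let $\bar u\in T$ be the representative of $u\in Q$. On $Q$ we keep the given reduction. Every other element of $Q*\Lambda^*$ has a unique expression
\[w=u_0c_1u_1\cdots c_ku_k\qquad(k\ge1,\ u_i\in Q,\ c_i\in\Lambda).\]
Put $z(w)=(c_1,\bar u_1)\cdots(c_{k-1},\bar u_{k-1})\in(\Lambda\times T)^*$. The tensor product of the maps $\theta_{u_i,\bar u_i}$ and $\id_{X_{c_i}}$ is an isomorphism
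\[\kappa_w:X_w\to X_{\bar u_0}\ot Y_{z(w)}\ot X_{c_k}\ot X_{\bar u_k}.\]
Put $w\sim w'$ if the two elements have the same triple $(\bar u_0,c_k,\bar u_k)$ and $z(w)\approx z(w')$. In that case define
\[\theta_{w,w'}=\kappa_{w'}^{-1}\,(\id\ot\eta_{z(w),z(w')}\ot\id)\,\kappa_w .\]
The first axiom and the bound on the size are clear. It remains to multiply by generators.

For $u\in Q$ we have $z(uw)=z(w)$ and
\[\kappa_{uw}=(\theta_{u\bar u_0,\overline{uu_0}}\ot\id)(\id_{X_u}\ot\kappa_w).\]
The factor on the left is the same for $w$ and $w'$, and it acts on tensor factors that $\eta$ does not touch. It therefore cancels, and $\theta_{uw,uw'}=\id\ot\theta_{w,w'}$. Right multiplication by $u$ is treated in the same way, at the last tensor factor.

For $c\in\Lambda$ we have
\begin{align*}
z(cw)&=(c,\bar u_0)\,z(w),&\kappa_{cw}&=\id_{X_c}\ot\kappa_w,\\
z(wc)&=z(w)\,(c_k,\bar u_k),&\kappa_{wc}&=\kappa_w\ot\id_{X_c}.
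\end{align*}
So the axioms for $\theta$ follow from those for $\eta$. Finally, if $u\sim u'$ in $Q$, the definition gives $\theta_{cu,cu'}=\id\ot\theta_{u,u'}$ and $\theta_{uc,u'c}=\theta_{u,u'}\ot\id$.
\end{proof}

\begin{prop}\label{finite}
If $|S|\le n$, then $\Delta^*$ has a reduction of size at most $2^{3^{n^2+n}}$.
\end{prop}
\begin{proof}
Let $s_1,\dots,s_j$ be the distinct classes among the $[X_a]$, so that $j\le n$. We prove the bound $2^{3^{n^2+j}}$ for all $\C$, by induction on $n$ and, for fixed $n$, on $j$.

We may assume that $|\Delta|=j$. Indeed, choose one letter in each class, and an isomorphism from every $X_a$ to the chosen object of its class. A reduction for the chosen letters pulls back to $\Delta^*$ along the tensor products of these isomorphisms, with the same size.

The case $j=0$ is trivial, and the case $j=1$ is Lemma \ref{cyclic}. Let $j\ge2$, and put $S^1=S\cup\{[\one]\}$.

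Suppose first that $s_iS^1\neq S$ for some $i$, and let $c$ be the letter with class $s_i$. By induction on $j$, the monoid $Q=(\Delta\setminus\{c\})^*$ has a reduction of size at most $2^x$, where $x=3^{n^2+j-1}$. The classes of the objects $X_c\ot X_t$ lie in the semigroup $s_iS^1$, which has fewer than $n$ elements. By induction on $n$, this family has a reduction of size at most $2^y$, where $y=3^{n^2-n}<x$. Lemma \ref{marker} gives a reduction of $\Delta^*=Q*\{c\}^*$ of size at most $2^x+2^{2x+y}\le2^{3x}$, as required.

If $S^1s_i\neq S$ for some $i$, apply the same argument to $\C$ with its tensor product reversed.

In the remaining case, $s_iS^1=S=S^1s_i$ for all $i$. Given $i$, choose $i'\neq i$. Then $s_{i'}\in s_iS$, and hence $S=s_{i'}S^1\subset s_iS$. So $s_iS=S$, and likewise $Ss_i=S$. Since the $s_i$ generate $S$, we have $sS=S=Ss$ for every $s\in S$. Thus $S$ is a group, and Lemma \ref{group} applies.
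\end{proof}

\subsection{Proofs of the main theorems}
We first make the finite reductions invariant.

\begin{prop}\label{equivariant}
Let $G$ be finite, and let $\C$ be a strict monoidal $G$-category with $\pi_0(\C)$ finite and without Thompson objects. Let $(X_a)_{a\in\Delta}$ be representatives of the isomorphism classes. Then $(G\times\Delta)^*$ has an invariant reduction of size at most $2^{3^{(n+1)^2}}$, where $n=|G|\,|\pi_0(\C)|$.
\end{prop}
\begin{proof}
Consider the strict monoidal category $\C\rtimes G$. It is the disjoint union of copies of $\C$ indexed by $G$, with
\[(X,g)\ot(Y,h)=(X\ot gY,gh)\]
on objects and on morphisms. It has $n$ isomorphism classes. Its idempotent objects lie in the copy indexed by $e$, so it has no Thompson objects.

Map $G*\Delta^*$ to $\Obj(\C\rtimes G)$ by $g\mapsto(\one,g)$ and $a\mapsto(X_a,e)$. Give $Q=G$ the reduction whose congruence is equality. By Proposition \ref{finite} and Lemma \ref{marker}, $G*\Delta^*$ has a reduction $\theta$ of size at most
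\[|G|+|G|^2|\Delta|\,2^{3^{n^2+n}}\le2^{3^{(n+1)^2}}.\]
Let $\iota:(G\times\Delta)^*\to G*\Delta^*$ be the homomorphism $(g,a)\mapsto gag^{-1}$. The object attached to $\iota(w)$ is $(X_w,e)$, so $\theta$ pulls back to a reduction of $(G\times\Delta)^*$ in $\C$. Since $\iota(gw)=g\iota(w)g^{-1}$, the congruence is $G$-stable and
\[\theta_{gw,gw'}=\id_{(\one,g)}\ot\theta_{w,w'}\ot\id_{(\one,g^{-1})}=g\theta_{w,w'}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\C$ is strict. Part (3) follows from Propositions \ref{necessary} and \ref{upper}. The conditions in (1) and (2) are necessary by Proposition \ref{necessary}. The rest of (2) follows from Proposition \ref{equivariant} and Lemma \ref{quotient}.

Now assume (a) and (b). Let $x_a=(X_a,u^a)\in\C^N$, for $a\in\Delta$, represent the elements of the finite submonoid $S$ given by (b). Put $W=(G\times\Delta)^*$. The maps $u^a_k$ are morphisms of $\C^N$, so they make $x_a$ an $N$-equivariant object of the strict monoidal $G$-category $\C^N$. Lemmas \ref{orbits} and \ref{quotient}, applied in $\C^N$, give an invariant reduction $\theta$ of $W$ and a strict monoidal $G$-category $\D$ with
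\[\Obj(\D)=(G/N\times\Delta)^*,\qquad\pi_0(\D)=S .\]

For $k\in N$, the map $\theta_{kw,w}$ is the structure map at $k$ of the equivariant object $x_w$. Morphisms of $\C^N$ commute with structure maps, so $N$ acts trivially on the objects and morphisms of $\D$. Thus $\D$ is a strict monoidal $G/N$-category. It has no Thompson objects, by Remark \ref{faithful}.

Proposition \ref{equivariant} gives a finite invariant reduction of $(G/N\times\Delta)^*$ in $\D$. The projection $(\C^N)_W\to\D$ is strict and fully faithful, so this reduction lifts to a finite invariant reduction of $W$ in $\C^N$. Forgetting the equivariant structures gives one in $\C$. By (b), $W\to\pi_0(\C)$ is onto, and Lemma \ref{quotient} yields a finite strict model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The bound follows from Proposition \ref{upper}. If $M$ is a group, every idempotent object is isomorphic to $\one$, so there are no Thompson objects. When $G$ and $M$ are finite, Theorem \ref{main}(2) then gives a finite model.

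If $|M|$ or $\fr(G)$ is infinite, Example \ref{exfree} attains the bound, by Proposition \ref{necessary}. If both are finite, the bound is $\aleph_0$. It is attained by Example \ref{exisbell} when $M$ is not a group, and by Example \ref{exinf} when $M$ is a group and $G$ is infinite.
\end{proof}

For finite automorphism groups, condition (b) can be tested on one object at a time.

\begin{corollary}
Let $G$ be any group. Suppose that $\pi_0(\C)$ and all the groups $\Aut(X)$ are finite. Then $\C$ has a finite strict model if and only if $\ind(X)$ is finite for every $X$. This is always the case when $G$ is virtually free.
\end{corollary}
\begin{proof}
Necessity is Proposition \ref{necessary}, and the last assertion follows from Proposition \ref{upper}. Condition (a) holds by Remark \ref{faithful}, so it remains to prove (b). Assume that $\C$ is strict and that every $\ind(X)$ is finite.

There is a normal subgroup $N_0$ of finite index under which every object is equivariant. The $G$-orbits in $\pi_0(\C^{N_0})$ are finite. So we can choose $x_1,\dots,x_r\in\C^{N_0}$, including the unit, whose classes form a $G$-stable set mapping onto $\pi_0(\C)$.

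For $(X,u)$ and $(Y,v)$ in $\C^{N_0}$, the group $N_0$ acts on the finite set of isomorphisms $X\to Y$ by $f\mapsto v_k(kf)u_k^{-1}$. Choose $N\le N_0$, normal and of finite index in $G$, acting trivially on these sets for all pairs $(x_i\ot x_j,x_m)$. Then the classes of the $x_i$ in $\pi_0(\C^N)$ form a finite $G$-stable submonoid that maps onto $\pi_0(\C)$.
\end{proof}

\section{Optimal coherence for braided $G$-crossed categories}

\subsection{Braided $G$-crossed categories}
A $G$-crossed category is a monoidal $G$-category with a $G$-grading such that $g_*(\C_h)\subset\C_{ghg^{-1}}$. A $G$-braiding on it is a natural family of isomorphisms
\[c_{X,Y}:X\ot Y\to g_*(Y)\ot X\qquad(X\in\C_g,\ Y\in\C)\]
satisfying the three axioms of \cite[Definition 5.4]{Gal}. Such a category is called strict if it is strict as a monoidal $G$-category.

\begin{theorem}[Optimal coherence for braided $G$-crossed categories]\label{braided}
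Let $\C$ be a braided $G$-crossed category. The least number of objects of a strict braided $G$-crossed category equivalent to $\C$ is the cardinal $\st(\C)$ of Theorem \ref{main}. In particular, if $G$ is finite, then $\C$ is equivalent to a strict braided $G$-crossed category with finitely many objects if and only if $\pi_0(\C)$ is finite and $\C$ has no Thompson objects.
\end{theorem}
\begin{proof}
The number in question is at least $\st(\C)$. Conversely, let $(\Phi,\gamma):\D\to\C$ be an equivalence from any strict model. We transport the structure as in the proof of \cite[Theorem 5.6]{Gal}. Let $\D_g$ consist of the objects that $\Phi$ sends to $\C_g$. For $X\in\D_g$ and $Y\in\D$, let $\tilde c_{X,Y}$ be the unique morphism with
\[\Phi_2(gY,X)\,\Phi(\tilde c_{X,Y})=(\gamma(g)_Y\ot\id)\,c_{\Phi X,\Phi Y}\,\Phi_2(X,Y).\]
Under $\Phi$, each axiom for $\tilde c$ becomes the corresponding axiom for $c$, conjugated by the constraints $\Phi_2$ and $\gamma$. Since $\Phi$ is faithful, $\tilde c$ is a $G$-braiding. By its definition, $(\Phi,\gamma)$ is an equivalence of braided $G$-crossed categories.
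\end{proof}

\subsection{Fusion categories}
A linear structure is also transported to any strict model. A fusion category has infinitely many isomorphism classes, so the appropriate finiteness question concerns the size of each class.

\begin{theorem}
Let a finite group $G$ act linearly on a fusion category $\C$ over an algebraically closed field. Then $\C$ has a strict model in which every isomorphism class is finite. If $\C$ is braided $G$-crossed, so are this model and the equivalence.
\end{theorem}
\begin{proof}
Assume that $\C$ is strict. Let $\Delta_0$ and $\Delta_1$ index representatives of the invertible and the non-invertible isomorphism classes. The invertible classes form a finite group. By Proposition \ref{equivariant}, applied to the full subcategory of invertible objects, $Q=(G\times\Delta_0)^*$ has a finite invariant reduction.

Put $W=Q*(G\times\Delta_1)^*$, and write its elements as $w=u_0c_1u_1\cdots c_ku_k$, with $u_i\in Q$ and $c_i\in G\times\Delta_1$. Declare $w\sim w'$ in two cases:
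\begin{itemize}
\item $X_w$ and $X_{w'}$ are zero objects; then $\theta_{w,w'}$ is the unique morphism;
\item $w$ and $w'$ have the same sequence $c_1,\dots,c_k$, and $u_i\sim u'_i$ for all $i$; then $\theta_{w,w'}$ is the tensor product of the maps $\theta_{u_i,u'_i}$ and $\id_{X_{c_i}}$.
\end{itemize}
The zero objects form a $G$-stable ideal, so this is an invariant reduction. Lemma \ref{quotient} gives a strict model, which has a single zero object.

Now fix $X\neq0$. The Frobenius--Perron dimension is additive and multiplicative. It is at least $1$ on nonzero objects, with equality exactly on the invertible ones \cite[Sections 3.3 and 4.5]{EGNO}. Hence only finitely many isomorphism classes have dimension below any given bound, and the dimensions of nonzero non-invertible objects are bounded away from $1$. So if $X_w\cong X$, then $k$ is bounded and the $c_i$ lie in a finite set. Each $u_i$ lies in one of finitely many classes, so only finitely many objects of the model correspond to $[X]$.

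The last assertion follows as in Theorem \ref{braided}.
\end{proof}

\end{document}
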